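\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Stab}{Stab}

\title{Limitations of Quadratic Probing and Double Hashing\\
with $k$-wise Independent Hash Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear probing runs in constant expected time with any $5$-wise independent hash function. Guo, Pettie, and Wan recently asked how much independence quadratic probing needs. We show that no constant is enough, and that the answer is polylogarithmic in the table size $m$.

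Our main result is negative. For every constant load factor, we construct a $\lfloor(\ln m)^{1/16}\rfloor$-wise independent hash function under which building the table takes $m^{3/2-o(1)}$ probes with high probability. The construction uses random linear maps to convert linear independence into stochastic independence while retaining dependencies of higher order, as in the work of Dughmi, Kalayci, and Patel on stochastic selection. We apply this idea recursively, doubling the independence at each stage. In the other direction, $O(\log^4 m)$-wise independence gives constant expected time at all sufficiently small constant load factors.

We then turn to double hashing. When the start and step of a key are read from a single hash value, independence $\Omega(\log m/\log\log m)$ is necessary for constant expected time per insertion. The logarithmic upper bound of Schmidt and Siegel is therefore optimal in this model up to a factor $O(\log\log m)$.
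\end{abstract}

\section{Introduction}

An open-addressed hash table stores each key in the first free cell of a probe sequence determined by its hash value. The three textbook choices of sequence are linear probing, quadratic probing, and double hashing. They are usually analyzed with a fully random hash function, which takes about as much space to store as the table itself. The standard substitute is $k$-wise independence \cite{WC}, where only the values of any $k$ keys need to be independent and uniform.

For linear probing, the effect of this substitution is well understood. Pagh, Pagh, and Ru\v{z}i\'c \cite{PPR} proved that $5$-wise independence gives constant expected time per operation, and P\u{a}tra\c{s}cu and Thorup \cite{PT} proved that $4$-wise independence does not. Even pairwise independence suffices to build a table with $m$ cells and constant load in expected time $O(m\log m)$ (see \cite{PT}). For double hashing, Schmidt and Siegel \cite{SS} showed in 1990 that $O(\log m)$-wise independence gives constant expected time.

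Quadratic probing was proposed in 1968 \cite{Mau} to avoid the clustering of linear probing, and it is widely used. Its analysis is much more recent. Kuszmaul and Xi \cite{KX} proved constant expected time at small constant loads under full randomness, and Guo, Pettie, and Wan \cite{GPWa,GPWb} have since sharpened the analysis. The conclusion of \cite{GPWb} recalls the results for linear probing and poses the problem of determining the independence needed to preserve these guarantees for quadratic probing and other fixed-offset schemes. This is our starting point.

\begin{question}
How much independence does quadratic probing need to run in constant expected time? In particular, is some constant amount enough?
\end{question}

We show that no constant is enough, either for quadratic probing or for double hashing. To our knowledge, no superconstant lower bound was known for either scheme. The following hold at every constant load factor, however small.

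\begin{itemize}
\item There is a $\lfloor(\ln m)^{1/16}\rfloor$-wise independent hash function for which quadratic probing makes $m^{3/2-o(1)}$ probes in total, with probability $1-o(1)$ (Theorem~\ref{thm:main}). This holds for both square and triangular offsets.
\item There is an $\Omega(\log m/\log\log m)$-wise independent hash function for which double hashing makes more than $m^{1/20}$ probes on a prescribed insertion, with probability $1-o(1)$ (Theorem~\ref{thm:double}). Here a hash value consists of both the start and the step.
\end{itemize}

We complement the first result with an upper bound. Whenever fully random quadratic probing has probe sequences of length $O(\log m)$ with high probability, $O(\log^4m)$-wise independence reproduces its expected cost up to $o(1)$ (Theorem~\ref{thm:upper}). By \cite{KX}, this applies at all sufficiently small constant loads. At such loads the independence required is thus $(\log m)^{\Theta(1)}$. We do not determine the exponent. As in \cite{PT}, our lower bounds exhibit specially designed hash functions, and make no claim about any particular family used in practice.

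Our approach comes from the work of Dughmi, Kalayci, and Patel \cite{DKP} on prophet inequalities and contention resolution. They encode a hard instance in the linear dependencies among a family of vectors, any $k$ of which are linearly independent. A random linear map then yields $k$-wise independent random variables that still obey those dependencies. The underlying fact about linear codes is classical (see, e.g., \cite{ABI}). Our contribution is the design of dependencies that force prescribed cells of a hash table to be occupied.

We borrow several other ideas. Assigning keys to blocks at random and correlating their positions within blocks is in the spirit of \cite{PT}. Our number-theoretic lemma is an instance of Gallagher's larger sieve \cite{Gal}. The upper bound combines a decreasing-chain argument, as in \cite{NO}, with truncated inclusion--exclusion, as in \cite{SS}. For double hashing, we repair a nearly independent distribution by mixing it with another one. A repair of this kind also appears in \cite{DKP}, and the quantitative version we need is essentially due to O'Donnell and Zhao \cite{OZ}. The closest analogue of our double hashing result that we know is the lower bound of Cohen and Kane \cite{CK} for cuckoo hashing with jointly independent hash functions.

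\subsection*{How to Read this Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the arguments informally. Section~\ref{sec:recipe} develops two general tools, which Section~\ref{sec:quad} applies to quadratic probing. Section~\ref{sec:double}, on double hashing, can be read directly after the preliminaries. Open questions are in Section~\ref{sec:open}, and two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation and Terminology}
The table has cells $\Z_m$, and we write $\lambda=\ln m$ throughout. The load factor $\alpha\in(0,1)$ is fixed, $n=\lfloor\alpha m\rfloor$, and $m$ is sufficiently large in terms of $\alpha$. A random function is \emph{$k$-wise independent} if its values on any set of at most $k$ keys are independent and uniform.

A \emph{code} is a subspace $C\subseteq\F_q^V$, where $V$ is a finite set. The \emph{weight} $|w|$ of a vector is its number of nonzero coordinates. The \emph{dual distance} of $C$ is the least weight of a nonzero vector in $C^\perp$, or $\infty$ if there is none. We write
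\[
A_C(z)=\sum_{w\in C^\perp}z^{|w|}.
\]
In a direct sum of codes, the dual distance is the minimum of the dual distances, and the polynomials $A_C$ multiply. Enlarging $C$ cannot increase $A_C(z)$ for $z>0$. If $C$ has dual distance at least $d$, then
\begin{equation}\label{eq:scale}
A_C(z')-1\le (z'/z)^d\,(A_C(z)-1)\qquad\text{for }0<z'\le z.
\end{equation}

\subsection{Open Addressing}
The keys $1,\dots,n$ are inserted in this order into an empty table. A key examines its probes number $0,1,2,\dots$ and takes the first free cell. Its \emph{cost} is the number of probes it makes. A key that finds no free cell in $m$ probes is discarded at cost $m$.

In \emph{quadratic probing}, $h(x)\in\Z_m$ and probe $j$ is $h(x)+r_j$. We treat the offsets $r_j=j^2$ and $r_j=j(j+1)/2$ together. In both cases $r_0=0$, $r_j\le j^2$, and $r_{j+1}-r_j\ge j+1$. In \emph{double hashing}, $m$ is prime, $h(x)=(a,b)\in\Z_m\times(\Z_m\setminus\{0\})$, and probe $j$ is $a+jb$.

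Our lower bounds use only the following property of insertions.

\begin{observation}\label{obs:push}
Let $0\le L<m$. If probes $0,\dots,L-1$ of a key are occupied when it arrives, then its probe $L$ is occupied after its insertion.
\end{observation}

For the positive result we recall the following theorem. It concerns the usual table sizes: $m$ is prime for square offsets, and a power of two for triangular offsets.

\begin{theorem}[\cite{KX}]\label{thm:KX}
There is a constant $\alpha_0>0$ such that, for $\alpha<\alpha_0$ and a fully random hash function, the cost of each insertion in quadratic probing is stochastically dominated by a geometric random variable with mean $O(1)$.
\end{theorem}

\subsection{A Useful Lemma on Linear and Stochastic Independence}

\begin{lemma}[cf.\ Lemma 4.1 of \cite{DKP}]\label{lem:linear}
If $C$ has dual distance greater than $k$, then the coordinates of a uniformly random $X\in C$ are $k$-wise independent.
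\end{lemma}
\begin{proof}
Write $X=R\Sigma$, where the rows of $\Sigma$ span $C$ and $R$ is a uniformly random row vector. Any at most $k$ columns of $\Sigma$ are linearly independent. The corresponding coordinates of $X$ are thus the image of $R$ under a surjective linear map, and so are jointly uniform.
\end{proof}

\section{Overview of Technical Results}\label{sec:overview}

\subsection{A Recipe for Doubling Independence}
Think of a coordinate of a random codeword as placing a key at a designated cell when its value is zero. Suppose that a code $G$ with dual distance $d$ almost always causes cell $0$ to be occupied. For $d=1$ this is easy: take one coordinate that is always zero.

To occupy cell $0$ in a less visible way, start a later key at $-r_L$, and block its first $L$ probes with translated copies of $G$. We call this arrangement a \emph{row}. Now add \emph{the same} random vector $\Gamma\xi$ to every copy, where $\Gamma$ is a linear map and $\xi$ is a short random seed. A dependency of weight less than $2d$ can involve only one copy of $G$. Hence a seed long enough to destroy the short dependencies of one copy raises the dual distance of the whole row to $2d$.

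The row still works when $\xi=0$, and the probability of this event does not depend on $L$. We can therefore aim many independent rows of different lengths at cell $0$, and almost surely one of them works. This doubles the dual distance, and the argument can be repeated.

\subsection{Quadratic Probing}
Three issues remain. First, the rows must not pile up on any one cell. An integer has few representations as a difference $r_L-r_j$, so random row lengths achieve this. For linear probing, by contrast, all rows would pass through the same cells.

Second, the first probes of a row are too close together to accommodate copies of $G$. We block them with smaller codes from earlier stages. The polynomials $A_C$ count the short dependencies this introduces, and show that the scale of the construction grows only polynomially per stage. This leaves room for $\Omega(\log\log m)$ stages.

Third, a large total cost requires many slow keys. We occupy the set $\{r_j\}+M\Z$ within a long interval, where $M=m^{o(1)}$ is a product of small primes. Every key hashed to a multiple of $M$ in the first half of that interval then makes $m^{1/2-o(1)}$ probes. A sieve argument splits this set into two parts, each sparse enough to be filled by rows.

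\subsection{Double Hashing}
We again block the probes of a key with earlier keys, which are themselves displaced by still earlier keys. This gives a forest. The step of each displaced key now acts as a pointer to the cells needed one level down. Locating a leaf requires following a whole path of pointers, so forcing the leaves to be occupied is nearly invisible to a test on few keys. A small correction makes it exactly invisible.

\section{A Recipe for $k$-wise Independent Hash Functions}\label{sec:recipe}

\subsection{Doubling the Dual Distance}

The point of the following lemma is that the seed length $b$ does not depend on $N$.

\begin{lemma}\label{lem:double}
Let $H$ and $G$ be codes over $\F_q$, where $G$ has dual distance at least $d$. Let $0<z\le1$, and let $b$ be an integer with $q^b>A_H(z)A_G(z)z^{-2d}$. For every $N\ge0$ there is a linear map $\Gamma$ from $\F_q^b$ to the ambient space of $C^\circ=H\oplus G^{\oplus N}$ such that $C^\circ+\im\Gamma$ has dual distance at least $2d$.
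\end{lemma}
\begin{proof}
The space $H^\perp\oplus G^\perp$ has at most $A_H(z)A_G(z)z^{-2d}<q^b$ nonzero vectors of weight less than $2d$. Let $\Gamma_0$ be a uniformly random matrix with $b$ columns and one row for each coordinate of $H\oplus G$. For $w\ne0$, we have $\Pr[w^{\mathsf T}\Gamma_0=0]=q^{-b}$. By a union bound, we can fix $\Gamma_0$ so that $w^{\mathsf T}\Gamma_0\neq0$ for all the vectors just counted.

Form $\Gamma$ by using the $H$-rows of $\Gamma_0$ on $H$, and the $G$-rows of $\Gamma_0$ on every copy of $G$. Let $w\in(C^\circ)^\perp$ be nonzero with $|w|<2d$. Its restriction to each copy of $G$ is zero or has weight at least $d$, so at most one of these restrictions is nonzero. Hence $w^{\mathsf T}\Gamma\ne0$, and $w$ is not orthogonal to $C^\circ+\im\Gamma$.
\end{proof}

\subsection{From Codes to Hash Functions}

\begin{definition}
A \emph{gadget} consists of a finite set $V$ of \emph{sites}, a code $C\subseteq\F_q^V$, and for each site $v$ a \emph{position} $\pos(v)\in\Z$ and a \emph{round} in $\{0,1,\dots\}$. Its \emph{radius} is $\max_v|\pos(v)|$. Its \emph{multiplicity} is the largest number of sites with the same position.

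Given $X\in\F_q^V$, call $v$ \emph{active} if $X_v=0$. Let $F_{-1}=\emptyset$. For $t\ge0$, let $F_t$ consist of $F_{t-1}$ and all integers $\pos(v)+r_L$ such that $v$ is an active site of round $t$, $0\le L<m$, and $\pos(v)+r_j\in F_{t-1}$ for all $0\le j<L$.

The gadget \emph{fills} $B\subseteq\Z$ if, for a uniformly random $X\in C$, we have $B\subseteq\bigcup_tF_t$ with probability at least $1-|V|m^{-3}$.
\end{definition}

We apply the terminology for codes to gadgets. The sets $F_t$ can only grow when active sites are added. In particular, a direct sum of gadgets, taken on the disjoint union of their sites, fills the union of the sets they fill. Translating all positions translates the filled set.

\begin{lemma}\label{lem:hash}
Suppose a gadget fills $B$, has dual distance greater than $k$, has multiplicity at most $\mu$, and uses only rounds $0,\dots,\tau-1$. Suppose that $\tau\le\sqrt\lambda$, that $q\ge\mu\lambda^2$, and that all positions lie in a set $J$ of at most $m/q$ consecutive integers. Then there is a $k$-wise independent hash function for quadratic probing such that:
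\begin{enumerate}[label=(\arabic*)]
\item with probability $1-o(1)$, all cells of $B\bmod m$ are occupied after $\lfloor n/2\rfloor$ insertions;
\item the remaining keys have fully random hash values, independent of the earlier ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose disjoint \emph{blocks} $Z_u\subseteq\Z_m$ for $u\in J$, with $|Z_u|=q$ and $u\bmod m\in Z_u$. Label the cells of $Z_u$ bijectively by $\F_q$, giving $u\bmod m$ the label $0$. Every other cell forms a block by itself. Split the first $\lfloor n/2\rfloor$ keys into consecutive batches $0,\dots,\tau-1$ of nearly equal size.

Draw a fully random hash function $g$ and an independent uniform codeword $X$. For each $u$ and $t$, list the sites of position $u$ and round $t$ in a fixed order, and list the keys $x$ of batch $t$ with $g(x)\in Z_u$ in increasing order. Match the two lists until one runs out. If $x$ is matched to $v$, let $h(x)$ be the cell of $Z_u$ with label $X_v$. For all other keys let $h(x)=g(x)$. This gives (2).

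Condition on the block containing $g(x)$ for every key $x$. This determines the matching. By Lemma~\ref{lem:linear}, any $k$ values of $h$ are conditionally independent and uniform within their blocks. The same is true of $g$, so $h$ is $k$-wise independent.

The number of keys of a given batch in a given block $Z_u$ is binomial with mean at least $\alpha q/(3\tau)\ge24\mu\lambda$. By the Chernoff bound, it is less than $\mu$ with probability at most $m^{-3}$. So all sites are matched with probability $1-o(1)$. In that case, Observation~\ref{obs:push} and induction on $t$ show that $F_t\bmod m$ is occupied after batch $t$. Since $|V|\le\mu|J|\le m$, we obtain (1).
\end{proof}

\section{$k$-wise Independent Quadratic Probing}\label{sec:quad}

The following is our main result.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ and all sufficiently large $m$, there is a $\lfloor(\ln m)^{1/16}\rfloor$-wise independent hash function for which quadratic probing has the following behavior. With probability $1-o(1)$, the total cost of the $n=\lfloor\alpha m\rfloor$ insertions is at least $m^{3/2-o(1)}$. Moreover, each of the last $\lceil n/2\rceil$ insertions has expected cost at least $m^{1/2-o(1)}$.
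\end{theorem}

\subsection{Construction of the Gadgets}

Let $I$ be the least integer with $2^I\ge\lambda^{1/16}$, and let $\mu_i=(4\lambda)^i$. Fix a prime $q$ with $2\mu_{I+1}\lambda^2\le q\le4\mu_{I+1}\lambda^2$, and set
\[
D_i=q^{64^i},\qquad z_i=D_i^{-4/2^i}=q^{-4\cdot32^i}.
\]
Then $I=O(\ln\lambda)$ and $\ln q=O((\ln\lambda)^2)$. Consequently,
\begin{equation}\label{eq:D}
\ln D_I\le64\lambda^{3/8}\ln q\le\lambda^{0.38}.
\end{equation}

A \emph{stage-$i$ pair} consists of gadgets $G$ and $H$ over $\F_q$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $G$ fills $\{0\}$, and $H$ fills $\{r_j:0\le j<D_i\}$.
\item Both use only rounds $0,\dots,i$, and both have multiplicity at most $\mu_i$.
\item $G$ has radius at most $D_i$, and $H$ has radius at most $2D_i^2$.
\item $G$ has dual distance at least $2^i$.
\item $A_G(z_i)\le2$ and $A_H(z_i)\le2$.
\end{enumerate}

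\subsubsection*{Rows}
Fix a stage-$i$ pair, and write $D=D_i$ and $d=2^i$. For $u\in\Z$ and $D\le L<m$, the \emph{row with target $u$ and length $L$} has the following sites:
\begin{itemize}
\item a \emph{root} of position $u-r_L$ and round $i+1$, carrying the code $\{0\}\subseteq\F_q$;
\item a copy of $H$ translated by $u-r_L$;
\item for each $D\le j<L$, a copy of $G$ translated by $u-r_L+r_j$.
\end{itemize}
Let $C^\circ$ be the direct sum of their codes. The root has $A(z_i)=1+(q-1)z_i\le2$, and $z_i^{-2d}=D^8$. Let $b$ be the least integer with $q^b>8D^8$, so that $q^b\le8D^9$. Apply Lemma~\ref{lem:double} with $z=z_i$, treating the root and $H$ together as the first code. The code of the row is the resulting $C^\circ+\im\Gamma$. It has dual distance at least $2d$.

A uniform codeword of the row can be generated as $X^\circ+\Gamma\xi$, where $X^\circ\in C^\circ$ and the \emph{seed} $\xi\in\F_q^b$ are independent and uniform. Consecutive copies of $G$ have centers more than $D$ apart, so at most two copies have a site at any given position. The multiplicity of a row is therefore at most $1+3\mu_i\le4\mu_i$.

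Next we show that rows can fill any sufficiently sparse set.

\begin{lemma}\label{lem:sparse}
Fix a stage-$i$ pair, and let $D=D_i$. Let $s$ be a positive integer such that $\Lambda:=(sD^{13})^2\le m^{1/3}$. Suppose that $B\subseteq\{0,\dots,m-1\}$ has at most $s$ elements in every closed interval of length $10\Lambda^2$. Then there is a direct sum of rows, with $D^{10}$ rows for each target $u\in B$ and all lengths at most $2\Lambda$, which
\begin{enumerate}[label=(\arabic*)]
\item fills $B$ and has dual distance at least $2^{i+1}$;
\item has all positions within distance $5\Lambda^2$ of $B$;
\item has multiplicity at most $\mu_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the length of each row independently and uniformly from $\{\Lambda+1,\dots,2\Lambda\}$. We show that (1) and (2) always hold, and that (3) holds for some choice.

The dual distance is inherited from the rows. To see that $B$ is filled, generate each row as $X^\circ+\Gamma\xi$. Under the vectors $X^\circ$, all copies of $G$ and $H$ produce their required sets by round $i$, except with probability at most $m^{-3}$ times the number of non-root sites. For a given target, the probability that all its seeds are nonzero is at most
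\[
\left(1-\frac1{8D^9}\right)^{D^{10}}\le e^{-D/8}\le m^{-3},
\]
since $D\ge q\ge\lambda^2$. Charge this probability to one root of that target. Outside these events, each $u\in B$ has a row with $\xi=0$. Its root is active, and $u-r_L+r_j\in F_i$ for all $j<L$. Hence $u\in F_{i+1}$, which proves (1).

Every site of a row lies within distance $2D^2$ of some point $u-(r_L-r_j)$ with $0\le j<L$. Since $r_L\le4\Lambda^2$, this proves (2).

For (3), fix an integer $x$. If a row with target $u$ has a site at $x$, then some $r_L-r_j$ equals one of at most $5D^2$ positive integers $N\le4\Lambda^2$ determined by $u$ and $x$. For the two kinds of offsets, the equation $r_L-r_j=N$ reads
\[
(L-j)(L+j)=N\qquad\text{or}\qquad(L-j)(L+j+1)=2N.
\]
Its number of solutions is at most the number of divisors of $2N$. By the divisor bound, this is $\Lambda^{o(1)}\le\Lambda^{1/2}$. So the row has a site at $x$ with probability at most $5D^2\Lambda^{-1/2}$.

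At most $s$ targets are within distance $5\Lambda^2$ of $x$. The expected number of rows with a site at $x$ is thus at most
\[
sD^{10}\cdot5D^2\Lambda^{-1/2}=5/D\le1.
\]
By independence, there are $\lceil\lambda\rceil$ or more such rows with probability at most $1/\lceil\lambda\rceil!\le m^{-2}$. By (2), at most $2m$ integers $x$ need to be considered. Hence for some choice of lengths, every position meets at most $\lambda$ rows. The multiplicity is then at most $4\mu_i\lambda=\mu_{i+1}$.
\end{proof}

\subsubsection*{The Recursion}

\begin{lemma}\label{lem:stages}
A stage-$i$ pair exists for every $0\le i\le I$.
\end{lemma}
\begin{proof}
For $i=0$, let $G$ have a single site of position $0$ and round $0$, with code $\{0\}$. Let $H$ be the direct sum of its translates by $r_j$ for $0\le j<q$. Properties (i)--(iv) are immediate. Property (v) holds because $(1+q\cdot q^{-4})^q\le2$.

Now let $(G,H)$ be a stage-$i$ pair with $i<I$. Write $D=D_i$ and $d=2^i$, so that
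\[
D_{i+1}=D^{64},\qquad z_i^d=D^{-4},\qquad z_{i+1}^d=D^{-128}.
\]

Let $G'$ be given by Lemma~\ref{lem:sparse} with $B=\{0\}$ and $s=1$. Here $\Lambda=D^{26}\le m^{1/3}$ by \eqref{eq:D}. Its radius is at most $5D^{52}\le D_{i+1}$, so only (v) remains to be checked. Put $z'=\sqrt{z_{i+1}}$, so that $(z')^d=D^{-64}$ and $z'\le z_i$. By \eqref{eq:scale}, $A_G(z')\le1+D^{-60}$. The code of a row contains $C^\circ$, so
\[
A_{\mathrm{row}}(z')\le2\cdot2\cdot(1+D^{-60})^{2D^{26}}\le8.
\]
A row has dual distance at least $2d$. Applying \eqref{eq:scale} again gives
\[
A_{\mathrm{row}}(z_{i+1})\le1+7(z')^{2d}=1+7D^{-128}.
\]
Multiplying over the $D^{10}$ rows yields $A_{G'}(z_{i+1})\le2$.

Let $H'$ be the direct sum of $H$ and the translates of $G$ by $r_j$ for $D\le j<D_{i+1}$. It fills the required set and has radius at most $2D_{i+1}^2$. As in a row, at most two copies of $G$ share a position, so its multiplicity is at most $3\mu_i\le\mu_{i+1}$. Finally, $z_{i+1}/z_i\le q^{-124}$, and every code has dual distance at least $1$. Thus \eqref{eq:scale} gives
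\[
A_{H'}(z_{i+1})\le(1+q^{-124})(1+D^{-124})^{D^{64}}\le2.
\]
So $(G',H')$ is a stage-$(i+1)$ pair.
\end{proof}

\subsection{Construction of the Occupied Set}

Let $y=\lambda^{0.9}$, and let $M$ be the product of the primes in $(y,2y]$. Then $M=e^{O(y)}=m^{o(1)}$. Define
\[
\B=\{r_j:j\ge0\}+M\Z,\qquad \sigma=\lceil0.4\log_2\lambda\rceil .
\]
The set $\B$ is too dense near the multiples of $M$ for Lemma~\ref{lem:sparse} to apply directly. However, any fixed pattern of $\sigma$ points occurs in it only rarely. The proof of the following lemma is in Appendix~\ref{app}.

\begin{lemma}\label{lem:sieve}
Let $N=\exp(\lambda^{0.39})$, and let $S\subseteq[0,N]$ be a set of $\sigma$ integers. Every closed interval of length at most $N$ contains at most $\lambda$ integers $u$ with $u+S\subseteq\B$.
\end{lemma}

\begin{lemma}\label{lem:split}
There are a partition $\B=\B_0\cup\B_1$ and positive integers $s_0\le s_1$ with the following property. For $a\in\{0,1\}$ and $\Lambda_a=(s_aD_I^{13})^2$, we have $10\Lambda_a^2\le\exp(\lambda^{0.39})$, and $\B_a$ has at most $s_a$ elements in every closed interval of length $10\Lambda_a^2$.
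\end{lemma}
\begin{proof}
Set $s_0=\sigma$, $W=10\Lambda_0^2$, and $s_1=\lceil\lambda\rceil(W+1)^\sigma$. By \eqref{eq:D}, $\ln\Lambda_1=O(\sigma\lambda^{0.38})$. Hence $W\le10\Lambda_1^2\le\exp(\lambda^{0.39})$.

Let $\B_1$ consist of those $u\in\B$ for which $[u,u+W]$ contains at least $\sigma$ elements of $\B$, and let $\B_0=\B\setminus\B_1$. If an interval of length $W$ contained $\sigma$ elements of $\B_0$, the smallest would belong to $\B_1$. This proves the claim for $\B_0$.

Every $u\in\B_1$ satisfies $u+S\subseteq\B$ for one of at most $(W+1)^\sigma$ sets $S\subseteq\{0,\dots,W\}$ of size $\sigma$. By Lemma~\ref{lem:sieve}, each $S$ accounts for at most $\lambda$ elements in an interval of length $10\Lambda_1^2$. This proves the claim for $\B_1$.
\end{proof}

\subsection{Lower Bounding the Insertion Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=\lfloor\sqrt{m/(3q)}\rfloor=m^{1/2-o(1)}$ and $B=\B\cap[0,2T^2)$. Take a stage-$I$ pair from Lemma~\ref{lem:stages}. By Lemma~\ref{lem:split}, we may apply Lemma~\ref{lem:sparse} to each of $B\cap\B_0$ and $B\cap\B_1$.

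The direct sum of the two resulting gadgets fills $B$ and has dual distance at least $2^{I+1}>\lambda^{1/16}$. It uses $I+2\le\sqrt\lambda$ rounds, and its multiplicity is at most $2\mu_{I+1}\le q/\lambda^2$. Its positions lie among $2T^2+10\Lambda_1^2\le3T^2\le m/q$ consecutive integers. Lemma~\ref{lem:hash} therefore gives a $\lfloor\lambda^{1/16}\rfloor$-wise independent hash function under which, with probability $1-o(1)$, all of $B$ is occupied after $\lfloor n/2\rfloor$ insertions.

Condition on this event. The remaining hash values are still fully random. If a remaining key hashes to a multiple of $M$ in $[0,T^2)$, then its probes $0,\dots,T$ all lie in $B$, so its cost exceeds $T$. This happens independently for each remaining key, with probability at least $T^2/(Mm)=m^{-o(1)}$.

Each remaining key thus has expected cost at least $m^{1/2-o(1)}$. By the Chernoff bound, with probability $1-o(1)$ there are $m^{1-o(1)}$ keys of cost greater than $T$. Their total cost is at least $m^{3/2-o(1)}$.
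\end{proof}

\subsection{Polylogarithmic Independence Suffices}

We now show that the cost of an insertion is almost always determined by a short window of the table. Limited independence suffices within such a window by the following standard lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:window}
Let $g$ be a $\kappa$-wise independent function from at most $m$ keys to $\Z_m$, and let $W\subseteq\Z_m$ satisfy $\kappa\ge6e|W|$. The law of $Y=\{(x,g(x)):g(x)\in W\}$ is within total variation distance $2^{1-\kappa}$ of its law under a fully random function.
\end{lemma}

\begin{theorem}\label{thm:upper}
Let $T$ be an integer with $\lambda\le T<m$. Suppose that under a fully random hash function, all $n$ insertions in quadratic probing have cost at most $T$ with probability at least $1-m^{-3}$. Then under any $600T^4$-wise independent hash function, the expected cost of each insertion is within $O(1/m)$ of its expected cost under full randomness.
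\end{theorem}
\begin{proof}
Consider the \emph{truncated} process, in which a key whose first $T$ probes are occupied is discarded at cost $T+1$. It agrees with the true process until some key has cost greater than $T$.

Call two keys \emph{close} if their hash values are within cyclic distance $T^2$. In the truncated process, the outcome for a key is determined by its hash value and the outcomes for earlier close keys. A \emph{chain of length $\ell$} from $x$ is a sequence $x=x_0>x_1>\dots>x_\ell$ in which consecutive keys are close. Take $\ell=17T^2$. Under either hash function, such a chain exists with probability at most
\[
\binom n\ell\left(\frac{3T^2}m\right)^\ell\le\left(\frac{3eT^2}\ell\right)^\ell\le2^{-\ell}.
\]

Let $W$ be the set of cells within distance $\ell T^2$ of $h(x)$, so that $|W|\le35T^4$. If there is no chain of length $\ell$ from $x$, then all keys reachable from $x$ by chains hash into $W$. In that case, deleting the keys that hash outside $W$ does not change the truncated cost of $x$.

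Condition on $h(x)$, and apply Lemma~\ref{lem:window} to the other keys with $\kappa=600T^4-1$. The laws of the truncated cost of $x$ under the two hash functions are then within total variation distance $2^{1-\ell}+2^{1-\kappa}\le m^{-3}$. In particular, the two expected truncated costs differ by at most $m^{-2}$.

Under limited independence, it also follows that each key has truncated cost $T+1$ with probability at most $2m^{-3}$. So under either hash function, the true and truncated processes coincide with probability at least $1-2m^{-2}$. All costs are at most $m$, so truncation changes each expectation by $O(1/m)$.
\end{proof}

Theorem~\ref{thm:KX} supplies the hypothesis with $T=O(\log m)$. Together with Theorem~\ref{thm:main}, this gives the following.

\begin{cor}
Fix $0<\alpha<\alpha_0$, and consider the usual table sizes. Every $C\ln^4m$-wise independent hash function, for a suitable constant $C$, gives constant expected insertion time in quadratic probing. Some $\lfloor(\ln m)^{1/16}\rfloor$-wise independent hash function does not.
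\end{cor}

\section{$k$-wise Independent Double Hashing}\label{sec:double}

Recall that a hash value is now a pair $(a,b)$, and that independence refers to these pairs. In particular, we do not require the two component functions to be independent of each other.

\begin{theorem}\label{thm:double}
For every $\alpha\in(0,1)$ and all sufficiently large primes $m$, there is a $k$-wise independent hash function, with $k=\lfloor\ln m/(1000\ln\ln m)\rfloor$, for which the last insertion in double hashing has cost greater than $m^{1/20}$ with probability $1-o(1)$.
\end{theorem}

In this section we set
\[
L=\lceil\lambda^3\rceil,\qquad Q=L^4,\qquad
\Delta=\left\lfloor\frac{\lambda}{20\ln L}\right\rfloor,\qquad t=\lceil m^{1/20}\rceil,
\]
and $\Omega=\{0,\dots,Q-1\}$. Note that $m^{1/20}/L\le L^\Delta\le m^{1/20}$.

\subsection{Repairing a Nearly Independent Distribution}

Norms, inner products, and densities on $\Omega^V$ refer to the uniform measure. We write $f=\sum_{S\subseteq V}f_S$ for the orthogonal (Efron--Stein) decomposition. A function has \emph{degree at most $k$} if it is a sum of functions that each depend on at most $k$ coordinates. Every such function $P$ satisfies the hypercontractive inequality $\|P\|_4\le(\sqrt3\,Q^{1/4})^k\|P\|_2$ \cite[Chapter 10]{OD}. Since $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$, it follows that
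\begin{equation}\label{eq:hyper}
\|P\|_2\le(9Q)^{k/2}\|P\|_1 .
\end{equation}

\begin{lemma}[cf.\ \cite{OZ}]\label{lem:repair}
Let $f$ be a probability density on $\Omega^V$ with $\sum_{1\le|S|\le k}\|f_S\|_2^2\le\varepsilon^2(9Q)^{-k}$. Then some $k$-wise independent distribution has density at least $f/(1+\varepsilon)$ everywhere.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz and \eqref{eq:hyper}, we have $|\langle f-1,P\rangle|\le\varepsilon\|P\|_1$ for all $P$ of degree at most $k$. By the Hahn--Banach theorem, there is a function $g$ with $\|g\|_\infty\le\varepsilon$ and $\langle g,P\rangle=\langle f-1,P\rangle$ for all such $P$. The function $(f+\varepsilon-g)/(1+\varepsilon)$ is at least $f/(1+\varepsilon)$, and its inner product with each such $P$ is $\E P$. It is therefore the required density.
\end{proof}

\subsection{Pointer Forests}

A \emph{pointer forest} has $t$ roots at level $\Delta$ and leaves at level $0$. Each node at a level $\ell\ge1$ has $Q$ disjoint groups of children at level $\ell-1$. The groups are indexed by $\Omega$, and each has between $1$ and $L$ members. The node set $V$ thus has size at most $2t(QL)^\Delta\le4m^{0.3}$.

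Given $X\in\Omega^V$, we say that the roots are \emph{reached}, and that a reached internal node $v$ causes its children in group $X_v$ to be reached.

\begin{lemma}\label{lem:forest}
For every pointer forest there is a $k$-wise independent $X\in\Omega^V$ such that, with probability $1-o(1)$, every reached leaf $v$ has $X_v=0$. The error term is uniform over all forests.
\end{lemma}
\begin{proof}
Let $f$ be the density of the distribution in which reached leaves are zero and all other coordinates are independent and uniform. Explicitly, $f(X)$ is the product of $Q\cdot\mathbf 1[X_v=0]$ over the reached leaves $v$. Define $f^v$ in the same way for the subtree rooted at $v$.

Let $X$ be uniform. Obtain $Y$ by keeping each coordinate of $X$ with probability $\theta=Q^{-2}$ and resampling it otherwise, independently. Then
\[
\Stab(f):=\E[f(X)f(Y)]=\sum_S\theta^{|S|}\|f_S\|_2^2 .
\]
Let $w_\ell$ be the maximum of $\Stab(f^v)-1$ over nodes $v$ at level $\ell$. A direct calculation gives $w_0=\theta(Q-1)\le1/Q$.

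For an internal node $v$, we have $\Pr[X_v=Y_v]\le2/Q$. Given distinct values of $X_v$ and $Y_v$, the quantities $f^v(X)$ and $f^v(Y)$ depend on disjoint sets of coordinates, so their product has mean $1$. Given equal values, the mean is the product of the stabilities of at most $L$ children. By induction, $Lw_{\ell-1}\le1$ and
\[
w_\ell\le\frac2Q\left((1+w_{\ell-1})^L-1\right)\le\frac{4L}Q\,w_{\ell-1}\le L^{-2}w_{\ell-1}.
\]
Multiplying over the $t$ roots gives
\[
\Stab(f)-1\le(1+L^{-2\Delta})^t-1\le4L^2m^{-1/20}.
\]

We have $\sum_{1\le|S|\le k}\|f_S\|_2^2\le Q^{2k}(\Stab(f)-1)$ and $\ln(9Q^3)=(36+o(1))\ln\lambda$. Hence Lemma~\ref{lem:repair} applies with
\[
\varepsilon^2=(9Q^3)^k\cdot4L^2m^{-1/20}\le m^{0.036-0.05+o(1)}=o(1).\qedhere
\]
\end{proof}

\subsection{Lower Bounding the Insertion Time}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Split the first $n-1$ keys into consecutive batches $0,\dots,\Delta$, each of size at least $\alpha m/\lambda$. We expose a fully random hash function in steps, building a pointer forest whose nodes are labeled by cells. Let $U_\ell$ be the set of labels at level $\ell$. First reveal $h(n)$, and label the roots by the first $t$ probes of key $n$.

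\emph{Internal nodes.} Process the levels $\ell=\Delta,\dots,1$ in this order. A key of batch $\ell$ has \emph{anchor} $(u,j)$ if $j$ is the least index in $\{1,\dots,L\}$ whose probe lies in $U_\ell$, and that probe is $u$. Reveal the anchor, if any, of every key in the batch. Assign to the node labeled $u$ the first key anchored at $u$, and reveal the full hash values of the unassigned keys.

Given its anchor $(u,j)$, the hash value of a key is determined by its step $b$. This step is uniform on a set of at least $m-1-L|U_\ell|\ge m/2$ values. For the key assigned to node $v$, draw and reveal $Q$ independent samples from this set, indexed by $\Omega$. Let a fresh, unrevealed uniform $X_v\in\Omega$ select the sample to be used as its step. This preserves the law of the hash value. For each sample $b$, give $v$ a group of $j$ children labeled $u-b,\dots,u-jb$. These are the cells that the key would probe before $u$.

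\emph{Leaves.} Choose disjoint blocks of $Q$ cells, one containing each $u\in U_0$. Label each block by $\Omega$, giving $u$ the label $0$. For each key of batch $0$, reveal its step and the block, if any, that contains its start. Assign to each leaf $v$ the first key starting in its block, and let $X_v$ be the label of that key's start. Reveal the unassigned keys fully.

\emph{Failure probability.} We abort if two nodes at one level receive the same label, or if some node is assigned no key. Children in one group have distinct labels. Given all earlier samples, a new child's label equals any given cell with probability at most $2/m$. So labels coincide with probability $O(m^{0.6}/m)=o(1)$.

A key of batch $\ell\ge1$ is anchored at a given $u\in U_\ell$ with probability at least $L/(2m)$. A key of batch $0$ starts in a given block with probability $Q/m$. So a given node is assigned no key with probability at most $\exp(-\alpha L/(2\lambda))\le1/m$. In total, we abort with probability $o(1)$. If we abort, we leave the hash function fully random.

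\emph{The hash function.} Suppose we do not abort. Given the revealed data, the variables $X_v$ are independent and uniform, and the hash value of each key depends on at most one of them. Replace them by the variables of Lemma~\ref{lem:forest}. This does not change the conditional law of any $k$ hash values, so the resulting hash function is $k$-wise independent.

With probability $1-o(1)$, all reached leaves have $X_v=0$. Their cells are then occupied after batch $0$. By Observation~\ref{obs:push} and induction, the cells of all reached nodes at level $\ell$ are occupied after batch $\ell$. In particular, the first $t$ probes of key $n$ are occupied when it arrives.
\end{proof}

\section{Open Questions}\label{sec:open}

For quadratic probing, the exponent of $\log m$ lies between $1/16$ and $4$. We have optimized neither number, and it is natural to ask whether the threshold is $\Theta(\log m)$. Our upper bound relies on the first $T$ probes staying in a window of length $T^2$, so it does not cover arbitrary offset sequences. It would also be interesting to characterize the offset sequences for which constant independence suffices.

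For double hashing, a factor $\log\log m$ remains. Our construction also correlates the starts of some keys with the steps of others. We do not know whether constant independence suffices when the start and step functions are drawn independently of each other from arbitrary $k$-wise independent families.

\appendix
\section{Missing Proofs from Section~\ref{sec:quad}}\label{app}

We use Weil's bound in the following form \cite[Theorem 5.41]{LN}. If $p$ is an odd prime, $\chi$ is the quadratic character of $\F_p$, and $f\in\F_p[u]$ is squarefree and nonconstant, then $\left|\sum_{u\in\F_p}\chi(f(u))\right|\le(\deg f-1)\sqrt p$.

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
A nonzero integer of absolute value at most $N$ has at most $\lambda^{0.39}/\ln y$ prime factors greater than $y$. Let $\mathcal P$ be the set of primes in $(y,2y]$ that divide no difference of distinct elements of $S$. At most $\sigma^2\lambda^{0.39}$ primes are excluded, so the prime number theorem gives $|\mathcal P|\ge y/(2\ln y)$.

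Let $\phi(u)=u$ for square offsets and $\phi(u)=8u+1$ for triangular offsets. If $u\in\B$ and $p\in\mathcal P$, then $\phi(u)$ is a square modulo $p$, possibly zero. Hence the integers $u$ with $u+S\subseteq\B$ occupy at most
\[
\sigma+2^{-\sigma}\sum_{u\in\F_p}\prod_{a\in S}\bigl(1+\chi(\phi(u+a))\bigr)
\le\sigma+\frac p{2^\sigma}+\sigma\sqrt p
\le\frac{4y}{2^\sigma}=:\nu
\]
residue classes modulo $p$. The term $\sigma$ accounts for residues at which some $\phi(u+a)$ vanishes. The first inequality follows by expanding the product and applying Weil's bound, since the linear factors have distinct roots. The second uses $2^\sigma<2\lambda^{0.4}$, $\sqrt p>\lambda^{0.45}$, and $p\le2y$.

Let $U$ be the set of such integers in the given interval, and suppose that $|U|\ge2\nu$. For each $p\in\mathcal P$, Cauchy--Schwarz shows that at least $|U|^2/\nu-|U|\ge|U|^2/(2\nu)$ ordered pairs of distinct elements of $U$ are congruent modulo $p$. Each pair is congruent modulo at most $\lambda^{0.39}/\ln y$ primes of $\mathcal P$. Therefore,
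\[
\frac{2^\sigma}{16\ln y}\le\frac{|\mathcal P|}{2\nu}\le\frac{\lambda^{0.39}}{\ln y}.
\]
This contradicts $2^\sigma\ge\lambda^{0.4}$ for large $m$. Hence $|U|<2\nu\le\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $\varphi$ be a $\{0,1\}$-valued function on sets of key--cell pairs. By M\"obius inversion, $\varphi(Y)=\sum_{Z\subseteq Y}c_Z$ with $|c_Z|\le2^{|Z|}$. Let $\varphi'(Y)$ be the part of this sum with $|Z|<\kappa$. Its expectation is the same under $g$ as under a fully random function.

If $|Y|<\kappa$, then $\varphi(Y)=\varphi'(Y)$. Otherwise, $\binom{|Y|}j\le\binom{|Y|}\kappa\binom\kappa j$ for $j\le\kappa$, and so
\[
|\varphi(Y)-\varphi'(Y)|\le1+\sum_{j<\kappa}2^j\binom{|Y|}j\le3^\kappa\binom{|Y|}\kappa .
\]
Under either function, the right-hand side has expectation at most
\[
3^\kappa\binom m\kappa\left(\frac{|W|}m\right)^\kappa\le\left(\frac{3e|W|}\kappa\right)^\kappa\le2^{-\kappa}.
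\]
The two expectations of $\varphi(Y)$ therefore differ by at most $2^{1-\kappa}$.
\end{proof}

\end{document}
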